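\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[proposition]{Definition}
\newtheorem{ex}[proposition]{Example}

\begin{document}
\title{Next-to${}^k$ leading log expansions by harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of propagator-type Dyson-Schwinger equations are sums over decorated chord diagrams. Courtiel and Yeats sorted these diagrams into types, determined which types dominate each next-to${}^k$ leading log expansion, and deduced the asymptotics of its coefficients.

We give a short, self-contained proof of their theorem. The weighted number of diagrams of any type is a simple product multiplied by a harmonic sum over sets of integers. One elementary estimate of this sum then handles every type and every value of the insertion parameter, with no marked diagrams, no induction over types and no singularity analysis.
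\end{abstract}

\maketitle

\section{Introduction}

The Green function of a massless propagator is a formal series $G(x,L)$ in a coupling $x$ and the logarithm $L$ of a momentum scale. Each loop brings one power of $x$ and at most one power of $L$. When $L$ is large, it is therefore natural to group the terms by the number of logarithms they are missing.

\begin{defi}\label{def:H}
The \emph{next-to${}^k$ leading log expansion} of $G$ is the series $H_k$ in
\[
G(x,L)=1+\sum_{k\geq 0}H_k(xL)\,x^k .
\]
\end{defi}

For a family of Dyson-Schwinger equations indexed by an integer $s\geq1$, the series $G$ is a sum over decorated connected chord diagrams. This is due to Marie and Yeats \cite{MY} in a first case and to Hihn and Yeats \cite{HY} in general, with the weights put in their present form in \cite{CYZ}. Extending \cite{CYterm}, Courtiel and Yeats \cite{CY} wrote each $H_k$ as a finite sum over \emph{types} of diagrams. Their main theorem \cite[Theorem~5.2 and Corollary~5.3]{CY} identifies the dominant types, enumerates them asymptotically, and gives the growth of the coefficients of $H_k$. The answer takes one form for $s=1$ and another for $s\geq2$. The proof, of which they give the main lines, follows the singularities of generating functions through a recursion on types.

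We prove this theorem by a direct count. A diagram can be grown from its first terminal chord by successive insertions, and an insertion into a diagram of size $j$ contributes a factor $sj-1$. We record the set $S$ of sizes that are \emph{skipped} during the growth. The type fixes the cardinality $r$ of $S$, and skipping $j$ costs a factor $1/(sj-1)$. Summing over $S$ gives an $r$-fold harmonic sum, of order $(\ln n)^r$, in which the sets containing two consecutive integers are negligible. The dominant types can be read off from this.

Several ingredients are known. The insertion is the root-share decomposition of \cite{MY}, which goes back to Nijenhuis and Wilf \cite{NW}. Hihn and Yeats \cite[Section~4]{HY} computed its effect on the weights, which they defined through binary trees, in order to obtain the renormalization group equation. We redo their computation directly on the diagrams. Deriving log expansions from the renormalization group equation is standard in physics. Kr\"uger \cite{K} does it for the present Green functions, following earlier work with Kreimer \cite{KK}; see also \cite{IKT}. Closest to our formula are the sums over compositions found for the running coupling by Meshcheriakov, Shatalova and Stepanyantz \cite{MSS}, who express the first subleading diagonals by harmonic numbers. What we add is the formula for each individual type (Proposition~\ref{prop:formula}) and the resulting proof of dominance for all $k$ (Section~\ref{ss:proof}).

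The new proof consists of Sections~\ref{ss:root}, \ref{ss:formula} and~\ref{ss:proof}. We also reprove the chord diagram expansion, which \cite{CY} takes as its starting point (Section~\ref{ss:expansion}), and recover the computation of closed forms (Section~\ref{ss:closed}). No result of the papers above is assumed.

\section{Background}

\subsection{Dyson-Schwinger equations}

Fix an integer $s\geq1$ and Laurent series $F_d(\rho)=\sum_{i\geq0}a_{d,i}\rho^{i-1}$ for $d\geq1$. The equation under study is
\begin{equation}\label{eq:DSE}
G(x,L)=1-\sum_{d\geq1}x^d\,G(x,\partial_{-\rho})^{1-sd}\,(e^{-L\rho}-1)F_d(\rho)\Big|_{\rho=0},
\end{equation}
where $\partial_{-\rho}=-\partial/\partial\rho$. It determines the coefficient of $x^n$ in $G$, a polynomial in $L$, from the earlier coefficients, so it has a unique solution. The photon of quantum electrodynamics has $s=1$, and the fermion of Yukawa theory has $s=2$. We treat the $a_{d,i}$ as indeterminates until Section~\ref{sec:dominance}.

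\subsection{Chord diagrams and their expansion}

The definitions are those of \cite{CY}.

\begin{defi}[Diagram]
Take a perfect matching of $2m$ points on a line, with $m\geq 1$, and call its pairs \emph{chords}. Two chords $(p,q)$ and $(p',q')$ \emph{cross} if $p<p'<q<q'$, and the second is then said to cross the first \emph{from the right}. Components and connectedness refer to the graph of crossings.

In this paper a \emph{diagram} $C$ is a connected matching in which each chord $c$ carries a positive integer $d(c)$, its \emph{decoration}. We write $|C|=m$, and call $\|C\|=\sum_c d(c)$ the \emph{size}. The \emph{root} is the chord containing the first point. A chord is \emph{terminal} if no chord crosses it from the right.
\end{defi}

\begin{defi}[Intersection order]
List the root first. Then take the components left by deleting the root, in the order of their first points, and list the chords of each one recursively. We identify chords with their positions in this list. The terminal chords are denoted by $t_1(C)<\dots<t_\ell(C)$, and the decoration of $t_1(C)$ by $\Delta(C)$.
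\end{defi}

Deleting the root does not affect whether another chord is terminal. By induction the last chord is therefore terminal, that is, $t_\ell(C)=|C|$.

\begin{defi}[Weight and monomial]
The \emph{intervals} of $C$ are the $2|C|-1$ spaces between consecutive points. By connectedness each interval lies under some chord. It is \emph{covered} by the last such chord in the intersection order. Let $\omega(c)+1$ be the number of intervals covered by $c$, and set
\[
w(C)=\prod_c\binom{s\,d(c)+\omega(c)-2}{\omega(c)},\qquad
A(C)=\prod_{c\text{ not terminal}}a_{d(c),0}\ \prod_{j=2}^{\ell}a_{d(t_j),\,t_j-t_{j-1}} .
\]
\end{defi}

Here $\binom{-1}{0}=1$. The proof of Lemma~\ref{lem:effect} shows inductively that $\omega(c)\geq0$.

\begin{theo}[\cite{HY,CYZ}]\label{theo:expansion}
The solution of \eqref{eq:DSE} is
\begin{equation}\label{eq:expansion}
G(x,L)=1-\sum_C w(C)A(C)\,x^{\|C\|}\sum_{i=1}^{t_1(C)}a_{\Delta(C),\,t_1(C)-i}\frac{(-L)^i}{i!}.
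\end{equation}
\end{theo}

A proof is given in Section~\ref{ss:expansion}.

\subsection{Types and their generating functions}

\begin{defi}[Type]
The \emph{type} of $C$ is $\tau=(\Delta,\mathcal G,\mathcal D)$, where $\Delta=\Delta(C)$, the multiset $\mathcal G$ consists of the pairs $(d(t_j),t_j-t_{j-1})$ for $2\leq j\leq\ell$, and the multiset $\mathcal D$ consists of the decorations greater than $1$ of non-terminal chords. Let $f_\tau(n)$ be the sum of $w(C)$ over the diagrams of type $\tau$ and size $n$, and let
\[
F_\tau(z)=\sum_n f_\tau(n)\frac{z^n}{n!}.
\]
\end{defi}

A type is the same thing as an integer $\Delta\geq 1$ together with the monomial
\[
M_\tau=\prod_{(d,g)\in\mathcal G}a_{d,g}\prod_{d\in\mathcal D}a_{d,0},
\]
which is $A(C)$ evaluated at $a_{1,0}=1$. Give $a_{d,i}$ the degree $d+i-1$, and put
\[
r(\tau)=\deg M_\tau,\qquad t(\tau)=\Delta-1+r(\tau),\qquad
\sigma(\tau)=\Delta+\sum_{(d,g)\in\mathcal G}d+\sum_{d\in\mathcal D}d .
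\]
Only $a_{1,0}$ has degree $0$, so finitely many types satisfy $t(\tau)\leq k$.

The monomial $A(C)$ has $|C|-1$ factors. Their first indices add up to $\|C\|-\Delta$ and their second indices to $|C|-t_1(C)$. Hence, for $C$ of type $\tau$,
\begin{equation}\label{eq:degree}
A(C)=a_{1,0}^{\|C\|-\sigma(\tau)}M_\tau,\qquad t_1(C)=\|C\|-t(\tau).
\end{equation}
Now extract the coefficient of $x^{n+k}L^n$ in \eqref{eq:expansion}, for $n\geq1$. The diagrams that contribute have size $n+k$ and satisfy $t_1(C)-n=k-t(\tau)\geq0$. Grouping them by type gives \cite[Theorem~2.15]{CY}:
\begin{equation}\label{eq:Hk}
[z^n]H_k(z)=-\sum_{t(\tau)\leq k}\lambda_\tau\,[z^n]F_\tau^{(k)}(-a_{1,0}z),
\qquad \lambda_\tau=a_{\Delta,\,k-t(\tau)}\,M_\tau\,a_{1,0}^{\,k-\sigma(\tau)} .
\end{equation}

\section{Combinatorial decomposition of a diagram}

\subsection{The root-share decomposition}\label{ss:root}

Let $B$ and $D$ be diagrams and let $I$ be an interval of $D$. Form $B\circ_I D$ by placing the first point of $B$ to the left of $D$, and all the other points of $B$, in order, inside $I$. Decorations are kept.

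\begin{lem}\label{lem:bijection}
The map $(B,D,I)\mapsto B\circ_I D$ is a bijection onto the diagrams with at least two chords.
\end{lem}

\begin{proof}
The root of $B$ crosses the chords of $D$ that pass over $I$, and no other chord of $B$ crosses a chord of $D$. So $B\circ_I D$ is connected, and $D$ is the first component left by deleting its root. This determines $D$, and then $B$ and $I$.

Conversely, let $|C|\geq2$ and let $D$ be the first component left by deleting the root. Every component is crossed by the root, so it has points on both sides of the right end of the root. In particular that end lies in an interval $I$ of $D$. A chord of another component has no point of $D$ under it: otherwise, as it crosses no chord of the connected matching $D$, it would pass over all of $D$, including the second point of $C$. Hence no point of $D$ separates two points of another component, and all the other components lie inside $I$. Together with the root they form a diagram $B$ such that $C=B\circ_I D$.
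\end{proof}

\begin{lem}\label{lem:effect}
If $C=B\circ_I D$, then
\[
\Delta(C)=\Delta(D),\qquad t_1(C)=t_1(D)+1,\qquad A(C)=a_{\Delta(B),\,t_1(B)-1}\,A(B)\,A(D).
\]
Moreover $\sum_I w(B\circ_I D)=(s\|D\|-1)\,w(B)\,w(D)$.
\end{lem}

\begin{proof}
The intersection order of $C$ lists the root, then the chords of $D$ in their own order, then the other chords of $B$ in their own order. The root is not terminal in $C$, and any other chord is terminal in $C$ exactly when it is terminal in $B$ or $D$. This gives $\Delta(C)$ and $t_1(C)$. It also shows that $A(C)$ is $A(B)A(D)$ times the factor of the first terminal chord of $B$. If $|B|=1$, that chord is the root of $C$ and its factor is $a_{\Delta(B),0}$. Otherwise it has position $|D|+t_1(B)$, and the preceding terminal chord is the last chord of $D$, in position $|D|+1$. In both cases the factor is $a_{\Delta(B),\,t_1(B)-1}$.

Every interval of $C$ except the first lies under a chord of $D$. By Lemma~\ref{lem:bijection}, the root of any diagram therefore covers its first interval and no other. Thus the remaining intervals of $B$ are covered in $B$ by non-root chords. These chords come last in $C$, so they cover the same intervals in $C$. The intervals of $D$ other than $I$, and the two end pieces of $I$, lie under no non-root chord of $B$, so they are covered as in $D$. Consequently only one value of $\omega$ changes: that of the chord covering $I$ in $D$ increases by $1$.

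A chord of $D$ with parameters $d$ and $\omega$ covers $\omega+1$ intervals, and
\[
(\omega+1)\binom{sd+\omega-1}{\omega+1}=(sd+\omega-1)\binom{sd+\omega-2}{\omega}.
\]
So $\sum_I w(B\circ_I D)$ equals $w(B)w(D)$ times
\[
\sum_{c\in D}\bigl(s\,d(c)-2\bigr)+\sum_{c\in D}\bigl(\omega(c)+1\bigr)
=\bigl(s\|D\|-2|D|\bigr)+\bigl(2|D|-1\bigr)=s\|D\|-1. \qedhere
\]
\end{proof}

We collect the contributions of all possible $B$ in the series
\[
\gamma(x)=\sum_{m\geq1}\gamma_mx^m=\sum_B w(B)\,a_{\Delta(B),\,t_1(B)-1}\,A(B)\,x^{\|B\|},
\]
which is the anomalous dimension. We need to know very little about it. By \eqref{eq:degree}, the polynomial $\gamma_m$ is homogeneous of degree $m-1$. The three diagrams of size at most $2$ give
\begin{equation}\label{eq:gamma}
\gamma_1=a_{1,0},\qquad \gamma_2=a_{2,0}+(s-1)\,a_{1,0}\,a_{1,1}.
\end{equation}
Let $\Theta$ be the operator $\gamma(x)\,(sx\partial_x-1)$, so that $\Theta x^j=(sj-1)\sum_{m\geq1}\gamma_mx^{j+m}$.

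\begin{cor}\label{cor:theta}
For all $\Delta,b\geq1$,
\[
\sum_{\Delta(C)=\Delta,\ t_1(C)=b}w(C)A(C)\,x^{\|C\|}=\Theta^{b-1}x^\Delta .
\]
\end{cor}

\begin{proof}
For $b=1$ the only diagram is a single chord. By the two lemmas, increasing $b$ by $1$ applies $\Theta$ to the left-hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:expansion}}\label{ss:expansion}

A reader who accepts this published theorem may skip the subsection. The argument is an operator form of the usual link between \eqref{eq:DSE} and the renormalization group; compare \cite{B,OY}. For other approaches to the expansion, see \cite{tubings,N}.

Let $G$ denote the right-hand side of \eqref{eq:expansion}. By Corollary~\ref{cor:theta},
\begin{equation}\label{eq:Gtheta}
G=1-\sum_{d,b\geq1}\bigl(\Theta^{b-1}x^d\bigr)\sum_{i=1}^b a_{d,b-i}\frac{(-L)^i}{i!},
\qquad \gamma=\sum_{d\geq1,\ j\geq0}a_{d,j}\,\Theta^jx^d .
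\end{equation}
All sums converge formally, because $\Theta$ raises the order in $x$. Putting $j=b-i$ and using $\Theta1=-\gamma$, we get
\[
G=1-\sum_{i\geq1}\frac{(-L)^i}{i!}\,\Theta^{i-1}\gamma=e^{-L\Theta}1 .
\]
For $\alpha\in\mathbb Z$, let $\Theta_\alpha=\gamma(x)(sx\partial_x-\alpha)$ and $E_\alpha=e^{-L\Theta_\alpha}$. The product rule $\Theta_{\alpha+\beta}(fg)=(\Theta_\alpha f)g+f(\Theta_\beta g)$ exponentiates to $E_{\alpha+\beta}(fg)=E_\alpha(f)E_\beta(g)$. Hence $E_\alpha(1)=G^\alpha$. Also $E_{sd}(x^d)=x^d$, since $\Theta_{sd}x^d=0$. Therefore
\[
x^dG^{1-sd}=E_{sd}(x^d)\,E_{1-sd}(1)=E_1(x^d)=\sum_{b\geq1}\bigl(\Theta^{b-1}x^d\bigr)\frac{(-L)^{b-1}}{(b-1)!}.
\]
Replacing $L$ by $\partial_{-\rho}$ and evaluating at $\rho=0$ turns the last fraction into the extraction of the coefficient of $\rho^{b-1}$. In $(e^{-L\rho}-1)F_d(\rho)$, that coefficient is the sum over $i$ in \eqref{eq:Gtheta}. So $G$ satisfies \eqref{eq:DSE}. \qed

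\section{Computation of the generating functions}

\subsection{An exact formula for every type}\label{ss:formula}

Write $\bar\gamma_m$ for $\gamma_m$ evaluated at $a_{1,0}=1$. A \emph{run} of a finite set $S$ of integers is a maximal subset of consecutive integers. Put
\[
\bar\gamma_S=\prod_{R\text{ run of }S}\bar\gamma_{|R|+1}.
\]
This polynomial is homogeneous of degree $|S|$. We write $[M]\bar\gamma_S$ for the coefficient of a monomial $M$ in it.

\begin{proposition}\label{prop:formula}
For every type $\tau=(\Delta,\mathcal G,\mathcal D)$ and every $n\geq\Delta$,
\begin{equation}\label{eq:formula}
f_\tau(n)=\Biggl(\prod_{j=\Delta}^{n-1}(sj-1)\Biggr)
\sum_{\substack{S\subseteq\{\Delta+1,\dots,n-1\}\\ |S|=r(\tau)}}
\frac{[M_\tau]\,\bar\gamma_S}{\prod_{j\in S}(sj-1)} .
\end{equation}
\end{proposition}

\begin{proof}
In Corollary~\ref{cor:theta}, sum over $b$, set $a_{1,0}=1$ and extract the coefficient of $M_\tau x^n$. This gives
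\[
f_\tau(n)=[M_\tau]\sum_{b\geq1}\ \sum_{\Delta=n_1<\dots<n_b=n}\ \prod_{i=1}^{b-1}(sn_i-1)\,\bar\gamma_{n_{i+1}-n_i}.
\]
Encode $(n_1,\dots,n_b)$ by the set $S$ of integers between $\Delta$ and $n$ that it skips. The factors $sn_i-1$ are the $sj-1$ with $\Delta\leq j<n$ and $j\notin S$. The missing ones are nonzero, since the elements of $S$ are at least $2$. A step of length $1$ contributes $\bar\gamma_1=1$, and a step of length $m\geq2$ skips a run of length $m-1$. So the factors $\bar\gamma_{n_{i+1}-n_i}$ multiply to $\bar\gamma_S$. By homogeneity, only the sets with $|S|=r(\tau)$ contribute.
\end{proof}

\begin{ex}
For $s=2$ and $\tau=(1,\varnothing,\{2\})$ we have $M_\tau=a_{2,0}$ and $r(\tau)=1$. Thus
\[
f_\tau(n)=(2n-3)!!\,\Bigl(\frac13+\frac15+\dots+\frac1{2n-3}\Bigr),
\]
which equals $1$, $8$, $71$ for $n=3,4,5$. This agrees with the closed form $F_\tau(z)=z+\frac12\sqrt{1-2z}\,\ln(1-2z)$ of \cite[Proposition~4.2]{CY}.
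\end{ex}

\subsection{Closed forms}\label{ss:closed}

The asymptotic analysis does not use closed forms, but the procedure of \cite[Section~4.3]{CY} for finding them also reduces to one formula. Fix $\Delta$, and let $Y_r=\sum M_\tau F_\tau$, summed over the types with first entry $\Delta$ and $r(\tau)=r$. Let $J$ denote integration from $0$ to $z$, and let $u=(1-sz)^{1/s}$.

\begin{proposition}
We have $Y_r=u\,J(u^{-s-1}R_r)$, where
\[
R_0=\frac{z^{\Delta-1}}{(\Delta-1)!},\qquad
R_r=\sum_{m=1}^r\bar\gamma_{m+1}\,J^m\bigl(szY_{r-m}'-Y_{r-m}\bigr)\quad(r\geq1).
\]
Each $F_\tau=[M_\tau]Y_{r(\tau)}$ is thus a computable polynomial in $u$ and $\ln u$, and \eqref{eq:Hk} gives each $H_k$ in closed form.
\end{proposition}

\begin{proof}
The series $W=\sum_{b\geq1}\Theta^{b-1}x^\Delta$ satisfies $W=x^\Delta+\Theta W$. Set $a_{1,0}=1$, take the part of degree $r$, and replace $x^n$ by $z^{n-1}/(n-1)!$. The result is $(1-sz)Y_r'+Y_r=R_r$, that is, $(Y_r/u)'=u^{-s-1}R_r$, with $Y_r(0)=0$. Since $dz=-u^{s-1}du$, the ring of polynomials in $u$ and $\ln u$ is stable under $J$ and under $R\mapsto uJ(u^{-s-1}R)$. It contains $z$, and $J(szY'-Y)=szY-(s+1)JY$. By induction it contains every $Y_r$.
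\end{proof}

\section{Dominance in the log expansions}\label{sec:dominance}

\subsection{The dichotomy between $s=1$ and $s\geq2$}

Fix $k\geq0$. In statements about $H_k$, the $a_{d,i}$ are now complex numbers. As in \cite[Corollary~5.3]{CY}, we assume that $a_{1,0}\neq0$ and, when $k\geq1$, that $a_{2,0}+(s-1)a_{1,0}a_{1,1}\neq0$. The series $F_\tau$ do not depend on these numbers.

\begin{defi}\label{def:dominant}
A type $\tau$ with $t(\tau)\leq k$ is \emph{dominant} in $H_k$ if
\[
\left|\frac{[z^n]F_\tau^{(k)}(-a_{1,0}z)}{[z^n]H_k(z)}\right|
\]
has a finite positive limit as $n\to\infty$.
\end{defi}

\begin{theo}[Courtiel and Yeats]\label{theo:main}
For $s\geq2$, the dominant types in $H_k$ are exactly the types $\tau=(1,\mathcal G,\mathcal D)$ in which $\mathcal G$ consists of $k_1$ copies of $(1,1)$ and $\mathcal D$ of $k_2$ copies of $2$, with $k_1+k_2=k$. They satisfy
\begin{equation}\label{eq:s2}
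[z^n]F_\tau\sim\frac{(s-1)^{k_1}}{\Gamma(1-\frac1s)\,k!}\binom{k}{k_1}(\ln n)^k\,n^{-\frac1s-1}\,s^{n-k-1}.
\end{equation}
For $s=1$ and $k\geq1$, the only dominant type is $\tau=(2,\varnothing,\mathcal D)$, where $\mathcal D$ consists of $k-1$ copies of $2$. It satisfies
\begin{equation}\label{eq:s1}
[z^n]F_\tau\sim\frac{1}{(k-1)!}\,(\ln n)^{k-1}\,n^{-2}.
\end{equation}
\end{theo}

\begin{cor}\label{cor:main}
For $s\geq2$,
\[
[z^n]H_k(z)\sim\frac{(-1)^{n+1}}{\Gamma(1-\frac1s)\,k!}\,a_{1,0}^{n-k}\bigl(a_{2,0}+(s-1)a_{1,0}a_{1,1}\bigr)^k(\ln n)^k\,n^{k-\frac1s-1}\,s^{n-1}.
\]
For $s=1$ and $k\geq1$,
\[
[z^n]H_k(z)\sim\frac{(-1)^{n+1}}{(k-1)!}\,a_{1,0}^{n-k}\,a_{2,0}^k\,(\ln n)^{k-1}\,n^{k-2}.
\]
\end{cor}

The normalization in Definition~\ref{def:dominant} and the overall sign in the corollary are compared with those of \cite{CY} in Section~\ref{ss:compare}.

\subsection{Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:main}}\label{ss:proof}

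Both statements come from the following estimate, which holds for all types and all $s\geq1$, with the convention $1/\Gamma(0)=0$.

\begin{proposition}\label{prop:estimate}
Let $\tau=(\Delta,\mathcal G,\mathcal D)$ and $r=r(\tau)$. Let $c_\tau$ be the coefficient of $M_\tau$ in the polynomial $\bar\gamma_2^{\,r}=(a_{2,0}+(s-1)a_{1,1})^r$. Then, as $n\to\infty$,
\[
[z^n]F_\tau=\frac{s^{\,n-t(\tau)-1}}{\Gamma(\Delta-\frac1s)\,r!}\;n^{-\frac1s-1}\,(\ln n)^r\Bigl(c_\tau+O\Bigl(\frac1{\ln n}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $T$ be the sum over $S$ in \eqref{eq:formula}. Put $p_j=1/(sj-1)$ and
\[
h=\sum_{\Delta<j<n}p_j=\frac{\ln n}{s}+O(1).
\]
Both $r!\,T$ and $c_\tau h^r$ are sums, over $(j_1,\dots,j_r)\in\{\Delta+1,\dots,n-1\}^r$, of $p_{j_1}\cdots p_{j_r}$ times a coefficient. In the first, the coefficient is $[M_\tau]\bar\gamma_{\{j_1,\dots,j_r\}}$ if the entries are distinct and $0$ otherwise. It is bounded independently of $n$, because $\bar\gamma_S$ depends only on the lengths of the runs of $S$. In the second, the coefficient is $c_\tau$.

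The two coefficients agree when the entries differ pairwise by at least $2$, since all runs then have length $1$. Over the remaining tuples, the products $p_{j_1}\cdots p_{j_r}$ add up to at most
\[
\binom r2h^{r-2}\sum_{\substack{i,j\geq2\\ |i-j|\leq1}}p_ip_j\ \leq\ 3\binom r2h^{r-2}\sum_{j\geq2}p_j^2\ =\ O(h^{r-2}).
\]
Hence $r!\,T=c_\tau h^r+O(h^{r-2})=s^{-r}(\ln n)^r\bigl(c_\tau+O(1/\ln n)\bigr)$. Finally, by Stirling's formula,
\[
\frac1{n!}\prod_{j=\Delta}^{n-1}(sj-1)=\frac{s^{n-\Delta}\,\Gamma(n-\frac1s)}{\Gamma(\Delta-\frac1s)\,n!}
=\frac{s^{n-\Delta}}{\Gamma(\Delta-\frac1s)}\,n^{-\frac1s-1}\bigl(1+O(1/n)\bigr).
\]
Multiply the two estimates and use $\Delta+r=t(\tau)+1$.
\end{proof}

We now compare the finitely many terms of \eqref{eq:Hk}. Since
\begin{equation}\label{eq:derivative}
[z^n]F_\tau^{(k)}(-a_{1,0}z)=(-a_{1,0})^n\,n^k\bigl(1+O(1/n)\bigr)\,[z^{n+k}]F_\tau ,
\end{equation}
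Proposition~\ref{prop:estimate} shows that the types compete only through the power of $\ln n$. The condition $t(\tau)\leq k$ reads $r\leq k+1-\Delta$.

\smallskip
\emph{Case $s\geq2$.} The highest power, $(\ln n)^k$, occurs exactly when $\Delta=1$, $r=k$ and $c_\tau\neq0$. The last two conditions mean that $M_\tau=a_{1,1}^{k_1}a_{2,0}^{k_2}$ with $k_1+k_2=k$, so these are the types listed in the theorem. For them,
\[
c_\tau=\binom k{k_1}(s-1)^{k_1},\qquad
\lambda_\tau=a_{1,0}^{-k}\,(a_{1,0}a_{1,1})^{k_1}a_{2,0}^{k_2}.
\]
This proves \eqref{eq:s2}.

\smallskip
\emph{Case $s=1$ and $k\geq1$.} The types with $\Delta=1$ have $f_\tau(n)=0$ for $n\geq2$. The highest remaining power, $(\ln n)^{k-1}$, occurs exactly when $\Delta=2$, $r=k-1$ and $c_\tau\neq0$. As $\bar\gamma_2=a_{2,0}$, this leaves only $M_\tau=a_{2,0}^{k-1}$, the type listed in the theorem. For it, $c_\tau=1$ and $\lambda_\tau=a_{1,0}^{-k}a_{2,0}^k$. This proves \eqref{eq:s1}.

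\smallskip
In both cases the listed types share the same $\Delta$ and $r$, and the sum of $\lambda_\tau c_\tau$ over them is $(\gamma_2/a_{1,0})^k$ by \eqref{eq:gamma} and the binomial theorem. This number is nonzero by hypothesis. Substituting \eqref{eq:derivative} and Proposition~\ref{prop:estimate} into \eqref{eq:Hk} therefore gives Corollary~\ref{cor:main}. The quotient in Definition~\ref{def:dominant} then tends to $c_\tau|a_{1,0}/\gamma_2|^k>0$ for the listed types (read as $c_\tau$ when $k=0$), and to $0$ for all others. This proves Theorem~\ref{theo:main}. \qed

\section{Discussion}

\subsection{Comparison with Courtiel and Yeats}\label{ss:compare}

The proof in \cite{CY} first turns the weights into counts of marked diagrams, with separate models for $s=1$ and $s\geq2$. It then removes the root, distinguishes three cases, and splits the multisets $\mathcal G$ and $\mathcal D$ to obtain integral recursions for the $F_\tau$. An induction on types finds their singular behaviour, again separately for $s=1$, and the transfer theorem returns to the coefficients.

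The recursion of \cite{CY} detaches the last component left by the root. Detaching the first one, as in \cite{MY,HY}, always lowers $t_1$ by exactly one and needs no cases. Once types are seen as monomials, this recursion can be iterated to the end, and the splitting of multisets is done by multiplying polynomials. The only analysis left is Stirling's formula, the growth of the harmonic series and the convergence of $\sum j^{-2}$. The argument also gives a relative error $O(1/\ln n)$ in Theorem~\ref{theo:main} and Corollary~\ref{cor:main}.

Our statements differ from the printed ones in two conventions. First, \cite[Definition~5.1]{CY} writes the numerator as $[z^n]F^{(k)}_\tau(z)$. We use the argument $-a_{1,0}z$ with which this series enters $H_k$, since otherwise the quotient would contain a factor $|a_{1,0}|^{-n}$. We also make explicit that $t(\tau)\leq k$ and that the hypotheses of the corollary are in force. Some such hypothesis is needed for the quotient to make sense, because $H_1=0$ when $\gamma_2=0$.

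Second, \cite[Corollary~5.3]{CY} has $(-1)^n$ where we have $(-1)^{n+1}$. That sign corresponds to writing $G=1-\sum_kH_k(xL)x^k$. With Definition~\ref{def:H}, our sign can be checked on $H_0(z)=\sqrt{1+2a_{1,0}z}-1$ for $s=2$ \cite[Proposition~4.1]{CY}.

\subsection{The origin of the dichotomy}

Formula \eqref{eq:formula} is the same for all $s$, and the special behaviour at $s=1$ comes from the single factor $sj-1$ with $j=1$. When it vanishes, insertions into a diagram of size $1$ have weight zero. The growth must then start from a chord of decoration at least $2$, which uses one unit of $k$ and so removes one logarithm. The same factor multiplies $a_{1,1}$ in $\gamma_2$, so $a_{1,1}$ drops out. For every $s$, the skipped sizes are isolated to leading order, and this is why the primitives enter the asymptotics only through $\gamma_1$ and $\gamma_2$.

\end{document}
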